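\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\def\Lg{{\cal L}_g}
\def\PL{{\cal PL}}
\def\cZ{{\cal Z}}
\def\cA{{\cal A}}
\def\cB{{\cal B}}
\def\cG{{\cal G}}
\def\cM{{\cal M}}
\def\C{{\mathbb C}}
\def\Fr{{\rm Fr}}
\def\s{\sigma}
\def\la{\lambda}

\title{Side pairings and the centre of the graph algebra\\ at roots of 1}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A short proof is given of Frolov's theorem on the graph algebra $\Lg(sl_2)$ at a
root of 1 of odd order $p$. The algebra is a domain, free of rank $p^{6g}$ over
its centre, and the centre is the Poisson graph algebra, generated by $p$-th
powers. The holonomies are realized as side pairings of a $4g$-gon over a quantum
torus. The theorem then follows from the $q$-binomial formula and a count of
dimensions. The same realization shows that every irreducible representation has
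dimension $p^{3g}$.
\end{abstract}

\section{Introduction}

A flat $SL(2)$ connection on a surface with $g$ handles and one hole is given by
its holonomies $A_1,B_1,\dots,A_g,B_g$. Fock and Rosly \cite{FR} wrote a quadratic
Poisson bracket on these matrices. To state it, let $X$ and $Y$ belong to this
list, with $X$ not later than $Y$, and put
\[
(\alpha,\beta)=\begin{cases}(-,-)&\text{if }X=Y,\\
(+,-)&\text{if }(X,Y)=(A_i,B_i),\\ (+,+)&\text{otherwise.}\end{cases}
\]
As usual $X^1=X\otimes 1$ and $Y^2=1\otimes Y$. The matrices $r_\pm$ are given in
Section 2.

\medskip
{\bf Definition 1.} The Poisson graph algebra $\PL_g$ is $\C[SL(2)^{2g}]$ with the
bracket
\begin{equation}
\{X^1,Y^2\}=X^1r_+Y^2-Y^2X^1r_+-r_\alpha Y^2X^1+Y^2r_\beta X^1 .
\label{FR}
\end{equation}
The extended algebra $\PL_g^*$ is obtained by inverting the $11$-entries of all
$A_i$, $B_i$ and of the monodromy
$B_gA_g^{-1}B_g^{-1}A_g\cdots B_1A_1^{-1}B_1^{-1}A_1$.

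\medskip
The quantization of this algebra is the graph algebra $\Lg$ of \cite{AGS,BR}. The
main theorem of Frolov \cite[Proposition 5]{F} describes $\Lg$ over its centre at
an odd root of 1 and identifies the centre with $\PL_g^*$. His proof treats genus
one by calculations with the commutation relations in components, and passes to
higher genus by the isomorphism of Alekseev and Malkin \cite{A,AM}.

Two other approaches are known. Ganev, Jordan and Safronov \cite{GJS}, and
Baseilhac, Faitg and Roche \cite{BFR}, treat general groups by means of integral
forms of quantum groups and Lusztig's Frobenius homomorphism. Alternatively, the
graph algebra can be identified with a stated skein algebra (see \cite{BFR2}).
The centre of the latter was found by Yu \cite{Y}, using a basis of diagrams, the
quantum trace of \cite{LY} and the Frobenius homomorphism of \cite{BL}.

The skein approach is the closest to ours. From it we take the idea of computing
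$p$-th powers in a quantum torus by the $q$-binomial formula \cite{BW,LP,BL}. Our
coordinates are related to those of Fock and Goncharov \cite{FG}, and the row
vectors of Section 3 are a version of the lattice free-field solution of the
exchange algebra, cf.\ Babelon \cite{B}.

Two things make the proof short. First, each holonomy is defined as the matrix
that carries one side of a polygon to another, so the defining relations and the
monodromy are checked by following the sides. Second, one count of dimensions
gives the faithfulness of this realization, the monomial basis and the centre
together. No Poincar\'e--Birkhoff--Witt theorem is assumed, no bracket of $p$-th
powers of matrix elements has to be calculated, and no result of the papers cited
above is used.

The paper is organized as follows. Section 2 defines the graph algebra, and
Section 3 constructs the side pairings. The theorem is stated and proved in
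Section 4 (Proposition 3). Section 5, which that proof does not need, deals with
irreducible representations. The few formulas in components that we use are
collected in the Appendix.

\section{The graph algebra}

Let $t$ be a parameter and let $P$ be the permutation of $\C^2\otimes\C^2$. In the
basis ordered as $11,12,21,22$ put
\[
\s=t^{-1/2}\begin{pmatrix}t&0&0&0\\0&t-t^{-1}&1&0\\0&1&0&0\\0&0&0&t\end{pmatrix},
\qquad R_\pm=\s^{\pm1}P,\qquad r_\pm=\frac{dR_\pm}{dt}\Big|_{t=1}.
\]
These $R_\pm$ are the matrices of \cite{F}. The matrix $\s$ is symmetric and
satisfies $(\s-t^{1/2})(\s+t^{-3/2})=0$.

\medskip
{\bf Definition 2.} The graph algebra $\Lg(t)$ is generated over $\C[t^{\pm1/2}]$
by the entries of the matrices $A_i$, $B_i$, subject to
\begin{equation}
X^1R_+Y^2R_+^{-1}=R_\alpha Y^2R_\beta^{-1}X^1,\qquad
{\det}_tX=X_{11}X_{22}-t^2X_{21}X_{12}=1,
\label{QR}
\end{equation}
and by inverses of $(A_i)_{11}$, $(B_i)_{11}$ and $M_{11}$. Here
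\[
G_i=t^{-3}B_iA_i^{-1}B_i^{-1}A_i,\qquad M_i=G_g\cdots G_i,\qquad M=M_1,\qquad
M_{g+1}=1 .
\]

In formulas containing $\s$ we write $X$ for $X^1$. The exchange relations in
(\ref{QR}) then read
\begin{equation}
X\s Y\s^{-1}=\s^{\alpha}Y\s^{-\beta}X .
\label{br}
\end{equation}
For $X=Y$ this says that $X\s X$ commutes with $\s$.

For an anti-homomorphism $\theta$ write $X^\dagger=\theta(X)^T$, so that
$\dagger$ reverses products of matrices and fixes $\s$. The system (\ref{br}) is
unchanged if all words are reversed together with the list $A_1,\dots,B_g$. The
same holds for $M$, and for the determinant conditions because $X_{11}$ and
$X_{22}$ commute. Hence there is an anti-automorphism $\theta$ with
\begin{equation}
A_i^\dagger=B_{g+1-i},\qquad B_i^\dagger=A_{g+1-i},\qquad M^\dagger=M .
\label{th}
\end{equation}

We call the entries $11$, $12$, $21$ of a matrix {\it principal}. An {\it ordered
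monomial} is a product
\[
\prod_{X=A_1,B_1,\dots,B_g}X_{11}^{l_X}X_{12}^{m_X}X_{21}^{n_X},\qquad
l_X\in{\mathbb Z},\quad m_X,n_X\ge0 .
\]

{\bf Lemma 1.} Every polynomial in the entries of the $A_i$, $B_i$ is a linear
combination of ordered monomials.

\medskip
This is a direct reordering, carried out in the Appendix. Linear independence is
not claimed at this point.

From now on $q$ is a primitive root of 1 of odd order $p$, and $\Lg$ is the
specialization at $t=q$. The square root cancels from (\ref{QR}), and we choose it
so that $(q^{1/2})^p=1$. The bracket on the centre $\cZ(\Lg)$ is
\begin{equation}
\{f,f'\}=\lim_{t\to q}\frac{\tilde f\tilde f'-\tilde f'\tilde f}{1-t^{p^2}},
\label{PS}
\end{equation}
where $\tilde f,\tilde f'$ are lifts to $\Lg(t)$. The proof will show that it is
well defined. (A constant factor which stands in both (\ref{FR}) and (\ref{PS}) in
\cite{F} has been dropped.)

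The value $p=1$ is allowed. In that case $\Lg=\PL_g^*$, and expanding (\ref{QR})
to first order in $t-1$ shows that (\ref{PS}) is the bracket (\ref{FR}).

\section{Side pairings over a quantum torus}

Consider a $4g$-gon cut open at one corner. Its vertices are $0,1,\dots,4g$, side
$h$ joins $h-1$ to $h$, and handle $i$ consists of the sides $4i-3,\dots,4i$. Let
$\widehat T$ be the quantum torus over $\C[t^{\pm1/2}]$ with two invertible
generators $x_h,z_h$ for each side and relations
\[
z_hx_h=t\,x_hz_h,\qquad \xi_k\xi_h=t^{1/2}\xi_h\xi_k\quad
(k<h,\ \ \xi_j\in\{x_j,z_j\}).
\]
Put
\[
y_h=(x_hz_h)^{-1},\qquad s_h=y_{h+1}+\dots+y_{4g},\qquad s_{4g}=0 .
\]
We place $x_h$ at the vertex $h$ and $z_h$ at the vertex $h-1$. For a generator
$\xi$ placed at $m$ we have
\begin{equation}
y_l\xi=t\,\xi y_l\ \ (l>m),\qquad y_l\xi=t^{-1}\xi y_l\ \ (l\le m),\qquad
y_ky_l=t^2y_ly_k\ \ (k<l).
\label{y}
\end{equation}
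The two {\it rows of side $h$} are
\[
u_h=x_h(1,s_h),\qquad v_h=z_h(1,s_{h-1}).
\]
They form a matrix $F_h$, which is invertible because $s_{h-1}-s_h=y_h$ is. For
two rows put $w*w'=(w_1w_1',\,w_2w_1',\,w_1w_2',\,w_2w_2')$, so that
$(w*w')X^1=w*(w'X)$.

\medskip
{\bf Lemma 2.} The exchange relation
\begin{equation}
(w*w')\s=c\,w'*w
\label{ex}
\end{equation}
holds with $c=1$ if $w$ is a row of side $h$ and $w'$ is a row of a side $k<h$.
It holds with $c=t^{1/2}$ if $w=w'$ is a row of any side, and with $c=t^{-1/2}$ if
$(w,w')=(u_h,v_h)$.

\medskip
{\it Proof}. In each case $w=\xi(1,s)$ and $w'=\xi'(1,s+\delta)$, where $s=s_m$
and $s+\delta=s_n$ with $n\le m$. Moreover $t^{1/2}\xi\xi'=c\,\xi'\xi$. By
(\ref{y}),
\[
s\xi=t\xi s,\qquad s\xi'=t\xi's,\qquad \delta\xi=t^{-1}\xi\delta,\qquad
\delta s=t^2s\delta .
\]
So both sides of (\ref{ex}) equal
$t^{-1/2}\xi\xi'\,\bigl(t,\ t^2s+\delta,\ ts,\ t^2s(s+\delta)\bigr)$.
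\hfill$\square$

\medskip
Let $(h,k)=(4i-1,4i-3)$ for $X=A_i$, and $(h,k)=(4i,4i-2)$ for $X=B_i$. Define $X$
as the matrix over $\widehat T$ that carries side $h$ to side $k$:
\begin{equation}
u_hX=v_k,\qquad v_hX=-t^{-3/2}u_k .
\label{def}
\end{equation}
For a row $w$ let $w^\vee$ be the column $(tw_2,-w_1)^T$. From (\ref{y}) we get
$u_hu_h^\vee=v_hv_h^\vee=0$, $u_hv_h^\vee=t$ and $v_hu_h^\vee=-1$. Therefore
\begin{equation}
X=t^{-3/2}u_h^\vee u_k+t^{-1}v_h^\vee v_k .
\label{X}
\end{equation}

{\bf Proposition 1.} The matrices (\ref{def}) satisfy the relations (\ref{QR}).

\medskip
{\it Proof}. Let $X$ precede $Y$, and let $Y$ carry side $h'$ to side $k'$. Then
$k<h<h'$ and $k<k'$. Also $h>k'$ if $\beta=-$, and $h<k'$ if $\beta=+$. Take a row
$w$ of side $h$ and a row $w'$ of side $h'$. By Lemma 2 the two sides of
(\ref{br}) act on $w'*w$ as follows:
\begin{align*}
&w'*w\xrightarrow{\ X\ }w'*wX\xrightarrow{\ \s\ }wX*w'\xrightarrow{\ Y\ }wX*w'Y
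\xrightarrow{\ \s^{-1}}w'Y*wX,\\
&w'*w\xrightarrow{\ \s\ }w*w'\xrightarrow{\ Y\ }w*w'Y
\xrightarrow{\ \s^{-\beta}}w'Y*w\xrightarrow{\ X\ }w'Y*wX .
\end{align*}
The four rows $w'*w$ form the invertible matrix $F_{h'}^2F_h^1$, so (\ref{br})
holds.

Now let $W=X\s X$. For rows $w,w'$ of side $h$ the same rule gives
$(w*w')W=w'X*wX$. Thus $W$ sends $u_h*u_h$ and $v_h*v_h$ to multiples of $v_k*v_k$
and $u_k*u_k$, and $\s$ acts on all of these by $t^{1/2}$. It sends the pair
$(u_h*v_h,\,v_h*u_h)$ to $-t^{-3/2}(u_k*v_k,\,v_k*u_k)$. On these two pairs $\s$
acts by the same numerical matrix, by Lemma 2 and the quadratic equation for $\s$.
Hence $W$ commutes with $\s$.

It follows (see the Appendix) that $We=-t^{-3/2}e\,{\det}_tX$ for
$e=(0,1,-t,0)^T$. Multiply this on the left by $u_h*v_h$. Since
$(u_j*v_j)e=-u_jv_j^\vee=-t$ for every side $j$, we obtain ${\det}_tX=1$.
\hfill$\square$

\medskip
Write $\doteq$ for equality up to a power of $t^{1/2}$. Equations (\ref{def}) are
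equivalent to
\begin{equation}
(1,s_h)X=\la_X(1,s_{k-1}),\qquad (1,s_{h-1})X=-t^{-3/2}\la_X'(1,s_k),
\label{def2}
\end{equation}
where $\la_X=x_h^{-1}z_k$ and $\la'_X=z_h^{-1}x_k\doteq y_hy_k^{-1}\la_X^{-1}$. So
the entries of $X$ lie in the quantum torus $T\subset\widehat T$ of rank $6g$
generated by the $y_l^{\pm1}$ and $\la_X^{\pm1}$. Besides $y_ky_l=t^2y_ly_k$, its
relations are
\[
y_l\la_X=t^2\la_Xy_l\quad(k\le l\le h),\qquad
\la_{A_i}\la_{B_i}=t\,\la_{B_i}\la_{A_i},
\]
and all other pairs of generators commute.

By (\ref{def2}), the four factors of $G_i$ move the vertices along the path
\begin{equation}
4i\xrightarrow{\ B_i\ }4i-3\xrightarrow{\ A_i^{-1}}4i-2
\xrightarrow{\ B_i^{-1}}4i-1\xrightarrow{\ A_i\ }4i-4 .
\label{path}
\end{equation}
Starting from $(1,s_{4g})=(1,0)$, we read off the first row of the monodromy:
\begin{equation}
(1,0)M_i=\mu_g\cdots\mu_i\,(1,s_{4i-4}),\qquad
\mu_i\doteq\prod_{X=A_i,B_i}\la_X^2\,y_ky_h^{-1}\doteq
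\prod_{l=4i-3}^{4i}x_l^{-1}z_l .
\label{M}
\end{equation}
The last expression shows that $y_l\mu_i=t^2\mu_iy_l$ for $l$ in handle $i$, and
that $\mu_i$ commutes with all other generators of $T$.

Subscripts $1$ and $q$ will denote specializations. The substitution
$x_h\mapsto x_h^p$, $z_h\mapsto z_h^p$ is an embedding $\Fr$ of $\widehat T_1$ into
the centre of $\widehat T_q$. Call $f\in\widehat T$ {\it good} if
$(f_q)^p=\Fr(f_1)$.

\medskip
{\bf Proposition 2.} 1) The principal entries of $A_i$ and $B_i$, and the entries
$(M_i)_{11}$ and $(M_i)_{12}$, are good.

2) The centre of $T_q$ is $\Fr(T_1)$. If $K$ is its field of fractions, then
$D=KT_q$ is a division algebra of dimension $p^{6g}$ over its centre $K$.

3) The entries of the $A_i$, $B_i$ generate $D$ as a division algebra over $\C$.

\medskip
{\it Proof}. 1) Since $p$ is odd, the scalars $\pm t^{n/2}$ are good, and a
product of good elements with $ff'\doteq f'f$ is good. Since $q^2$ has order $p$,
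the $q$-binomial formula shows that a sum of good elements with $f'f=t^2ff'$ is
good. So monomials are good, and hence so are the $s_h$, the entries of $u_h$ and
$v_h$, and the entries of the row (\ref{M}).

By (\ref{X}), up to good scalars a principal entry of $X$ is the sum of
\[
U=(u_h)_m(u_k)_n\quad\text{and}\quad V=(v_h)_m(v_k)_n,\qquad (m,n)\ne(1,2).
\]
For such $(m,n)$, the first, third and fourth components of (\ref{ex}) give
$w_mw'_n=\gamma\,w'_nw_m$, with one constant $\gamma=t^{\pm1/2}$ for all rows $w$
of side $h$ and $w'$ of side $k$. On a single side they give $v_mu_m=t\,u_mv_m$.
Hence $U$ and $V$ are good and $VU=t^2UV$. So the entry is good.

2) The centre is spanned by monomials. We must show that the exponents of a
central monomial vanish modulo $p$. Commutation with $\mu_i$ shows that its degree
in the $y$'s of each handle is $0$ modulo $p$. So its factor in one handle
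commutes with the other handles, and it is enough to consider
$y_1^{n_1}\cdots y_4^{n_4}\la_A^a\la_B^b$ with $\sum n_l\equiv0$. Commutation with
$y_1,y_4,y_2,y_3$ gives
\[
a\equiv n_1,\quad b\equiv-n_4,\quad n_3+n_4-n_1+a+b\equiv0,\quad
n_4-n_1-n_2+a+b\equiv0 .
\]
Thus $n_2\equiv n_3\equiv0$ and $a\equiv b\equiv n_1\equiv-n_4$. Commutation with
$\la_A$ gives $2n_1\equiv b$, so all exponents vanish. Finally, $D$ is a domain of
finite dimension over $K$, hence a division algebra.

3) Suppose that $(1,s)X^{\pm1}=\kappa(1,s')$ with $\kappa\ne0$. A division algebra
that contains $s$ and the entries of $X$ then contains $\kappa$ and $s'$. The
paths (\ref{path}) start from $s_{4g}=0$ and visit every vertex. So we obtain all
$s_h$, and with them all $y_h$ and $\la_X$. \hfill$\square$

\section{The centre of the graph and moduli algebras}

Let $\cA_i$, $\cB_i$ be the matrices of determinant 1 whose principal entries are
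the $p$-th powers of those of $A_i$, $B_i$. Put
$\cG_i=\cB_i\cA_i^{-1}\cB_i^{-1}\cA_i$, $\cM_i=\cG_g\cdots\cG_i$ and $\cM=\cM_1$.

For the last part of the theorem we need the Gauss decomposition
$\cM_i=\cM_-^{-1}(i)\cM_+(i)$. Here $\cM_+$ is upper triangular, $\cM_-$ is lower
triangular, and their diagonals are mutually inverse. The quantum counterpart of
$\cM_+(i)$ is $M_+(i)=(M_i)_{11}^{-1/2}N_i$, where
\[
N_i=\begin{pmatrix}(M_i)_{11}&(M_i)_{12}\\0&1\end{pmatrix}.
\]
For $X=A_i,B_i$ put $\bar X=N_{i+1}XN_{i+1}^{-1}$. We shall see that
$(M_{i+1})_{11}$ commutes with the entries of $\bar X$. So this is the conjugation
by $M_+(i+1)$ used in \cite{F}, written without square roots.

\medskip
{\bf Proposition 3} (Frolov's theorem). 1) The centre $\cZ(\Lg)$ is generated by
$X_{11}^{\pm p}$, $X_{12}^p$, $X_{21}^p$ $(X=A_i,B_i)$ and $M_{11}^{-p}$. The only
relation among them is $M_{11}^{-p}\cM_{11}=1$.

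2) The ordered monomials with all exponents in $\{0,\dots,p-1\}$ form a basis of
$\Lg$ over $\cZ(\Lg)$.

3) $\Lg$ has no zero divisors.

4) The map $A_i\mapsto\cA_i$, $B_i\mapsto\cB_i$ is a Poisson isomorphism of
$\PL_g^*$ onto $\cZ(\Lg)$.

5) The $p$-th powers of the principal entries of $M_i$, $\bar A_i$, $\bar B_i$ are
the principal entries of
\[
\cM_i,\qquad \bar\cA_i=\cM_+(i+1)\cA_i\cM_+^{-1}(i+1),\qquad
\bar\cB_i=\cM_+(i+1)\cB_i\cM_+^{-1}(i+1).
\]
The Gauss factors of $\bar\cG_i=\bar\cB_i\bar\cA_i^{-1}\bar\cB_i^{-1}\bar\cA_i$
satisfy $\cM_\pm(i)=\bar\cG_\pm(i)\cdots\bar\cG_\pm(g)$. The pairs
$(\bar\cA_i,\bar\cB_i)$ define a Poisson isomorphism between
$(\PL_1^*)^{\otimes g}$ and $\cZ(\Lg)$, once the $11$-entries of
$\cA_i,\cB_i,\bar\cA_i,\bar\cB_i,\cM_i$ are inverted on both sides.

\medskip
{\it Proof}. Take first $p=1$ in Proposition 2.3. It says that the image of
$\C[SL(2)^{2g}]$ in $T_1$ generates a field of transcendence degree
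$6g=\dim SL(2)^{2g}$. So this map is injective, and composing it with $\Fr$ gives
an embedding
\[
\psi:\PL_g^*\longrightarrow K .
\]
By Proposition 2.1, $\psi$ sends the $6g$ principal entries and $M_{11}$ to the
$p$-th powers of the corresponding elements of $D$. In particular the $p$-th
powers of the principal entries are algebraically independent elements of $K$, and
the elements $X_{11}$, $M_{11}$ of $D$ are not zero. Proposition 1 therefore gives
a homomorphism $\varphi:\Lg\to D$.

\smallskip
{\it Parts 1--3.} Let $L\subset\Lg$ be the subalgebra generated by the entries of
the $A_i$, $B_i$. Then $K\varphi(L)$ is a domain of finite dimension over $K$,
hence a division algebra. By Proposition 2.3 it is all of $D$. By Lemma 1, $D$ is
thus spanned over $K$ by the ordered monomials. Since the $p$-th powers lie in
$K$, it is spanned by the monomials listed in part 2. Their number is
$p^{6g}=\dim_KD$, so {\it they form a basis of $D$ over $K$}.

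The $p$-th powers are algebraically independent, so the images of all ordered
monomials are linearly independent over $\C$. By Lemma 1, $\varphi$ is injective
on $L$. Hence $M_{11}^p\in L$ and the $p$-th powers of the principal entries
commute with $L$, and so are central in $\Lg$. Consequently every element of $\Lg$
can be moved into $L$ by a product of the central units $X_{11}^p$, $M_{11}^p$.
Thus $\varphi$ is injective, which proves part 3. We identify $\Lg$ with its
image.

Let $\cZ_0=\psi(\PL_g^*)$. This is the algebra described in part 1, because
$\PL_g^*$ is the ring $\C[X_{11}^{\pm1},X_{12},X_{21}]$ with $M_{11}$ inverted.
Since $\Lg=\cZ_0L$, the monomials of part 2 span $\Lg$ over $\cZ_0$, and they are
independent even over $K$. A central element of $\Lg$ is central in $D=K\Lg$ and
so lies in $K$. Its expansion therefore contains only the monomial 1, and it
belongs to $\cZ_0$. This proves parts 1 and 2.

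\smallskip
{\it Part 4.} The monomials $E^n$, $n\in{\mathbb Z}^{6g}$, in the generators of
$T$ multiply by the rule $E^nE^{n'}=t^{b(n,n')}E^{n+n'}$, with $b$ bilinear. Put
$t=q(1+\epsilon)$ with $\epsilon^2=0$. The product of $T$ becomes
\[
ff'+\epsilon\sum_{j,l} b_{jl}\,\partial_jf\,\partial_lf',
\]
where the products are those of $T_q$ and $\partial_jE^n=n_jE^n$. The derivations
$\partial_j$ extend to $D$. So the same formula defines an associative product on
$D[\epsilon]$, for which every element that is nonzero modulo $\epsilon$ is
invertible. By Proposition 1, $\varphi$ lifts to a homomorphism
$\Lg(t)\to D[\epsilon]$. Since $1-t^{p^2}=-p^2\epsilon$, the bracket (\ref{PS}) is,
for any choice of lifts,
\begin{equation}
\{f,f'\}=-p^{-2}\sum_{j,l}(b_{jl}-b_{lj})\,\partial_jf\,\partial_lf' .
\label{log}
\end{equation}
For $p=1$ this is the bracket (\ref{FR}). As
$\partial_j\circ\Fr=p\,\Fr\circ\partial_j$, the map $\psi$ is Poisson.

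\smallskip
{\it Part 5.} Proposition 2.1 gives $(M_i)_{1n}^p=(\cM_i)_{1n}$. By (\ref{th}) we
have $\cA_i^\dagger=\cB_{g+1-i}$ and $\cB_i^\dagger=\cA_{g+1-i}$, so
$\cM^\dagger=\cM$. Applying $\theta$ to $M_{12}^p=\cM_{12}$ yields
$M_{21}^p=\cM_{21}$. The same identity holds for $M_i$, because $A_i,\dots,B_g$
define a homomorphism ${\cal L}_{g-i+1}\to D$.

Fix $i$. By (\ref{M}), the monomial $\nu=(M_{i+1})_{11}=\mu_g\cdots\mu_{i+1}$
commutes with the variables of handle $i$, and $(M_{i+1})_{12}=\nu s_{4i}$. In
handle $i$ put $\bar y_l=\nu y_l$ and $\bar s_m=\bar y_{m+1}+\dots+\bar y_{4i}$.
Then
\[
(1,\bar s_m)N_{i+1}=\nu\,(1,s_m).
\]
Hence $\bar X$ satisfies (\ref{def2}) with $\bar y$ in place of $y$. In other
words, $\bar A_i$ and $\bar B_i$ are the side pairings of genus one in the
monomials $\bar y_l,\la_{A_i},\la_{B_i}$. By Proposition 2.1 for $g=1$, their
principal entries are good. This proves the statement about $p$-th powers.

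If $y_n$ belongs to a later handle, then $y_ly_n=t^2y_ny_l$ and
$\nu y_n=t^{-2}y_n\nu$. So the new variables of different handles commute. The
change of variables is triangular, and it identifies $T$ with the tensor product
of $g$ tori of genus one. By (\ref{log}), the pairs $(\bar\cA_i,\bar\cB_i)$ define
a Poisson embedding $(\PL_1^*)^{\otimes g}\to K$. Finally,
\[
\cM_i=\cM_{i+1}\cG_i=\cM_-^{-1}(i+1)\,\bar\cG_i\,\cM_+(i+1).
\]
Hence $\cM_\pm(i)=\bar\cG_\pm(i)\cM_\pm(i+1)$ for compatible square roots, and
$(\cM_i)_{11}=\prod_{j\ge i}(\bar\cG_j)_{11}$. The roots cancel under conjugation.
So the barred and the unbarred matrices are polynomials in one another and in the
$(\cM_i)_{11}^{-1}$, and the two localized algebras coincide inside $K$.
\hfill$\square$

\medskip
{\bf Remark 1.} The inverses required in parts 4 and 5 are not all mentioned in
\cite{F}. In part 4, the inverses of $(A_i)_{11}$ and $(B_i)_{11}$ in $\PL_g^*$ are
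forced by part 1. In part 5 nothing new is inverted when $g=1$, but for $g>1$ the
formulas are not defined without further inverses. For example, at the point
$\cA_1=\cA_2=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$,
$\cB_1=\cB_2=\left(\begin{smallmatrix}1&0\\-1&1\end{smallmatrix}\right)$ of
$Spec(\cZ({\cal L}_2))$ we have $\cM_{11}=-1$ and $(\cM_2)_{11}=0$, and
$\bar\cB_1$ has a pole.

\medskip
{\bf Remark 2.} The moduli algebra of \cite{F} is the reduction of $\Lg$ by the
constraints $M_{mn}-\delta_{mn}$. The centre $\cZ(\Lg)$ maps into its centre, and
central multiples of the constraints map to zero. By part 5 this applies to the
principal entries of $\cM-1$. Since $\det\cM=1$, the image of $\cM$ is the unit
matrix. So every character of the centre of the moduli algebra gives a solution of
the flatness equation
$\cB_g\cA_g^{-1}\cB_g^{-1}\cA_g\cdots\cB_1\cA_1^{-1}\cB_1^{-1}\cA_1=1$.

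\section{Irreducible representations of the graph algebra}

The algebra $\Lg$ is finite over its finitely generated centre $\cZ$, so each
irreducible representation has a central character. The next statement is found in
\cite{F,GJS}. We follow the method of Poisson orders \cite{BG}, as applied in
\cite{GJS}. The side pairings supply the nondegeneracy that it requires.

\medskip
{\bf Proposition 4.} For every character $\chi$ of $\cZ$, the quotient
$\Lg/(\ker\chi)\Lg$ is the algebra of matrices of size $p^{3g}$. Hence there is
exactly one irreducible representation with central character $\chi$, and its
dimension is $p^{3g}$.

\medskip
{\it Proof}. We first show that the bracket is nondegenerate on all of
$Spec(\PL_g^*)$. Put $t=1$ and differentiate (\ref{def2}). In the basis
$(1,s_h)$, $(1,s_{h-1})$, the principal entries of $dX\,X^{-1}$ are
\[
d\log\la_X+(\text{terms in the }ds_j),\qquad
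\frac{\la_X^2ds_{k-1}-ds_h}{y_h},\qquad
\frac{ds_{h-1}-\la_X'^2ds_k}{y_h}.
\]
Their wedge product over all $X$ is an invariant volume form $\Omega$ on
$SL(2)^{2g}$. Take the off-diagonal entries in the order of the paths
(\ref{path}). Each of them then contains one new differential, $ds_{k-1}$ or
$ds_{h-1}$ respectively. Using (\ref{M}) we find
\[
\Omega=\pm\prod_X\frac{\la_X^2}{y_h^2}\ \bigwedge_l dy_l\wedge\bigwedge_Xd\log\la_X
=\pm M_{11}\bigwedge_l d\log y_l\wedge\bigwedge_Xd\log\la_X .
\]
The integer matrix $(b_{jl}-b_{lj})$ is nondegenerate by Proposition 2.2. So by
(\ref{log}), the top power of the Poisson bivector pairs with $\Omega$ to a nonzero
constant times $M_{11}$. This function has no zeros on $Spec(\PL_g^*)$.

Now consider the map $\Gamma:\Lg\otimes_{\cZ}\Lg^{op}\to{\rm End}_{\cZ}\Lg$ given
by left and right multiplication. Both modules are free of rank $p^{12g}$. The
determinant $\Delta\in\cZ$ of $\Gamma$ is nonzero, because $D$ is central simple
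over $K$.

Fix $f\in\cZ$ and a lift of $f$. Formula (\ref{PS}), computed in $D[\epsilon]$ with
arbitrary $f'\in\Lg$, defines a derivation of $\Lg$ that extends $\{f,\cdot\}$.
This derivation acts on both modules and commutes with $\Gamma$. In bases this says
$\{f,\Gamma\}=\Gamma C-C'\Gamma$ for some matrices $C,C'$ over $\cZ$. Hence
$\{f,\Delta\}=({\rm tr}\,C-{\rm tr}\,C')\Delta$.

By nondegeneracy, the ideal $\cZ\Delta$ is then stable under all vector fields. If
$\Delta$ vanished at a point, it would vanish there to infinite order, and so
identically. Thus $\Gamma$ is bijective at every $\chi$. The quotient is therefore
a simple algebra of dimension $p^{6g}$ over $\C$. \hfill$\square$

\section{Conclusion}

The structure of $\Lg$ over its centre has been derived from the side pairings
(\ref{def}). Two further results of \cite{F} were not considered here: the centres
of the auxiliary algebras that define the moduli algebra, and the explicit
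matrices of the representations. It would be interesting to know whether replacing
the rows $(1,s_h)$ by flags gives an equally short treatment of $SL(n)$.

\section*{Appendix}

The entries of $Y\s^{\pm1}X$ in row $(i,m)$ and column $(j,n)$ are as follows.
\[
\begin{array}{c|l|l}
(m,n)&t^{1/2}\,Y\s X&t^{-1/2}\,Y\s^{-1}X\\ \hline
(1,1)&tY_{i1}X_{1j}&t^{-1}Y_{i1}X_{1j}-(t-t^{-1})Y_{i2}X_{2j}\\
(1,2)&Y_{i2}X_{1j}&Y_{i2}X_{1j}\\
(2,1)&Y_{i1}X_{2j}&Y_{i1}X_{2j}\\
(2,2)&tY_{i2}X_{2j}+(t-t^{-1})Y_{i1}X_{1j}&t^{-1}Y_{i2}X_{2j}
\end{array}
\]
Let $X=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$. By the table,
$W=X\s X$ commutes with $\s$ exactly when
\begin{gather*}
ba=t^2ab,\qquad ac=t^2ca,\qquad ad=da,\qquad bc-cb=(1-t^{-2})(ad-a^2),\\
db-bd=(1-t^{-2})ab,\qquad cd-dc=(1-t^{-2})ca .
\end{gather*}
These relations and the table give $We=-t^{-3/2}e\,(ad-t^2cb)$ for
$e=(0,1,-t,0)^T$. When ${\det}_tX=1$ they also give
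\[
X^{-1}=\begin{pmatrix}t^2d+(1-t^2)a&-t^2b\\-t^2c&a\end{pmatrix},\qquad
bc=t^2cb+(1-t^{-2})(1-a^2).
\]
In particular the entries of $M_i$ are polynomials in those of the $A_j$, $B_j$.

\medskip
{\it Proof of Lemma 1}. If $X$ precedes $Y$, then (\ref{br}) reads
$Y\s^{-\beta}X=\s^{-1}X\s Y\s^{-1}$. By the table, the entries of the left-hand
side span all products $Y_{ik}X_{lj}$. So entries of $X$ can be moved to the left
of entries of $Y$, and it remains to treat a single matrix. By the relations above,
the span of the $a^lb^mc^n$ with $l\in{\mathbb Z}$ and $m,n\ge0$ is closed under
multiplication. It contains $a$, $b$, $c$ and $d=a^{-1}(1+t^2cb)$.
\hfill$\square$

\end{document}
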